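\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\pd}{\partial}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The range of asymptotic charges in 3d gravity with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which values the Virasoro charges of three-dimensional gravity
with torsion can take when matter with energy and spin is present. If space is
a plane and matter obeys a dominant energy condition adapted to spin, a set of
charges occurs if and only if two Hill operators are non-negative on
antiperiodic functions. For other topologies, periodic functions replace the
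antiperiodic ones, and the range is found up to its boundary. All interior
points of these ranges are realized by spinless dust. If space has an
additional complete end of arbitrary form, the bound for spinless matter
survives in the sector with the smaller central charge, and fails entirely in
the other one.
\end{abstract}

\section{Introduction}

In general relativity (GR), the conserved charges of an isolated system are
surface integrals at infinity, but the values they can take are decided in the
interior. Even the sign of the energy is the subject of a deep theorem, and a
complete list of restrictions on the charges is hardly to be expected.
Three-dimensional (3d) gravity with a negative cosmological constant has
infinitely many charges \cite{BH}, and yet its field equations are simple
enough \cite{CS} to make such a list possible.

The same question arises in \emph{Riemann-Cartan geometry}, where matter acts
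as a source through both energy and spin. For the Mielke-Baekler model
\cite{MB}, Blagojevi\'c and Cvetkovi\'c \cite{BC} constructed the anti-de
Sitter (AdS) charges and showed that they generate two Virasoro algebras with
unequal central charges. This result was later applied to entropy and
holography \cite{Cardy} and extended to other Lagrangians and boundaries
\cite{ext}. It does not tell us which charges belong to a regular system.
Energy bounds have been inferred from the asymptotic superalgebra \cite{stab},
but we know of no positivity theorem for the model coupled to matter.

More is known in the Riemannian theory. Menotti and Seminara \cite{MS} bounded
the holonomy around a disc in terms of the enclosed rest mass. Virasoro orbits
with energy bounded below were identified in \cite{orbits}, and spinor methods
\cite{IT} led to the general bounds of Chru\'sciel, Cong, Qu\'eau and Wutte
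\cite{CCQW} and to the quasi-local bounds of McSharry, Reall and Santos
\cite{MRS}. These are necessary conditions. In the opposite direction,
Chru\'sciel and Wutte \cite{CW} realized every mass aspect by time-symmetric
vacuum data, allowing a conical singularity.

Here, we find the \emph{range} of the charges of \cite{BC}. First, we derive
sharp lower bounds in the presence of torsion, spin and unequal central
charges (section 5). Next, we prove that there are no further restrictions, by
constructing smooth data with prescribed values of all the charges (sections 6
and 7). To our knowledge, this converse is new in GR as well. Finally, we show
that for general complete data the energy is bounded below only if the two
central charges are equal (section 8).

\section{Field equations with matter}

We use the conventions of \cite{BC}: $\eta_{ij}=(+,-,-)$, $\ve^{012}=1$, and
$X\cdot Y=\eta_{ij}X^iY^j$. From the triad $b^i$ and the connection $\omega^i$
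one forms
\[
T^i=db^i+\ve^i{}_{jk}\omega^j\wedge b^k,\qquad
R^i=d\omega^i+\tfrac12\ve^i{}_{jk}\omega^j\wedge\omega^k,\qquad
B^i=\tfrac12\ve^i{}_{jk}b^j\wedge b^k .
\]
The Mielke-Baekler Lagrangian, with $a=1/16\pi G$, is
\begin{equation}
L=2a\,b^i\wedge R_i-\tfrac23\Lambda\,b^i\wedge B_i
+\alpha_3\big(\omega^i\wedge d\omega_i
+\tfrac13\ve_{ijk}\omega^i\wedge\omega^j\wedge\omega^k\big)
+\alpha_4\,b^i\wedge T_i+L_M .
\end{equation}
In terms of the energy-momentum current $\Theta_i=-\delta L_M/\delta b^i$ and
the spin current $\Sigma_i=-\delta L_M/\delta\omega^i$, the field equations
read
\begin{equation}\label{fe}
2aR+2\alpha_4T-2\Lambda B=\Theta,\qquad
2\alpha_3R+2aT+2\alpha_4B=\Sigma .
\end{equation}
For $\alpha_3\alpha_4\ne a^2$, the vacuum has $T=pB$ and $R=qB$, where
$aq+\alpha_4p=\Lambda$ and $\alpha_3q+ap=-\alpha_4$. We work in the AdS sector,
$q-p^2/4=-1/\ell^2$.

The equations are diagonalized by the connections of the Chern-Simons
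formulation \cite{BV},
\[
A^\pm=\omega+q_\pm b,\qquad q_\pm=-\frac p2\pm\frac1\ell .
\]
Since $q_++q_-=-p$ and $q_+q_-=q$, their curvatures are
$F^\pm=(R-qB)+q_\pm(T-pB)$, and $\alpha_4=a(q_++q_-)-\alpha_3q_+q_-$. Equations
\eqref{fe} then give $\Theta-q_\mp\Sigma=2(a-\alpha_3q_\mp)F^\pm$, that is
\begin{equation}\label{chiral}
\frac{c_\pm}{24\pi}F^\pm=P^\pm,\qquad
P^\pm\equiv\frac\ell2\,\Theta+\frac12\Big(\frac{p\ell}2\pm1\Big)\Sigma,\qquad
c_\pm\equiv\frac{3\ell}{2G}+24\pi\alpha_3\Big(\frac{p\ell}2\pm1\Big).
\end{equation}
The constants $c_+$ and $c_-$ are the central charges $c$ and $\bar c$ of
\cite{BC}. They do not vanish, since
$c_+c_-=(24\pi\ell)^2(a^2-\alpha_3\alpha_4)$. We assume $c_\pm>0$; the reason
is given at the end of section 6.

By \emph{data} we mean the restrictions of $b^i$ and $\omega^i$ to a connected
spacelike surface $\cS$, smooth and defined up to local Lorentz
transformations. Thus $-\eta_{ij}b^i\otimes b^j$ is a Riemannian metric on
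$\cS$, and $B^i=n^i\hat\epsilon$, where $n$ is the future unit normal and
$\hat\epsilon$ is the area form, which fixes the orientation. The constraints
are the restriction of \eqref{chiral} to $\cS$. Any two connections for which
$b=\ell(A^+-A^-)/2$ is spacelike in this sense define data, with the sources
read off from \eqref{chiral}. Matter is spinless precisely when
$c_+F^+=c_-F^-$.

We call a vector $V$ \emph{causal} if it is zero or future-directed, timelike
or null, and we write $|V|=\sqrt{V\cdot V}$. The same terms apply to the 2-form
$V\hat\epsilon$. Our \emph{energy condition} is
\begin{equation}\label{ec}
P^+\ \text{and}\ P^-\ \text{are causal on}\ \cS .
\end{equation}
For $\Sigma=0$, this is the dominant energy condition on $\cS$. For spinning
dust, with $\Theta^i=\rho u^i\,{}^*u$ and $\Sigma^i=su^i\,{}^*u$, it becomes
$\ell(\rho+ps/2)\ge|s|$. The amount of matter is measured by
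\begin{equation}
\mu_\pm=\int_\cS|P^\pm| .
\end{equation}
For spinless dust, both $\mu_\pm$ equal $\ell/2$ times the total rest mass.

\section{Asymptotic conditions and charges}

Let us represent vectors by traceless matrices,
\[
X=X^it_i=\frac12\begin{pmatrix}X^1&X^0+X^2\\X^2-X^0&-X^1\end{pmatrix},
\qquad \det X=\tfrac14X\cdot X ,
\]
so that $F=dA+A\wedge A$. The vectors $N_\pm=t_0\pm t_2$ are null and
future-directed, and $[t_1,N_\pm]=\pm N_\pm$. In a region with polar
coordinates $(r,\vphi)$, we write
\begin{equation}\label{resc}
A^\pm=D_\pm^{-1}\cA^\pm D_\pm+D_\pm^{-1}dD_\pm,\qquad D_\pm=(r/\ell)^{\pm t_1}.
\end{equation}
Conjugation by $D_\pm$ in \eqref{resc} multiplies $N_\pm$ by $\ell/r$ and
$N_\mp$ by $r/\ell$. An \emph{AdS end} is a region $r\ge r_0$ in which,
uniformly in $\vphi$,
\begin{equation}\label{asym}
\cA^\pm_\vphi=U_\pm(\vphi)N_\pm-N_\mp+o(1),\qquad \cA^\pm_r=O(r^{-3}),
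\end{equation}
with smooth periodic functions $U_\pm$. These relations follow from the
asymptotic conditions (4.1) of \cite{BC}. They imply that $rb_r/\ell\to t_1$
and $b_\vphi/r\to t_2$.

Expressed in terms of $A^\pm$, the energy and angular momentum densities (5.2)
of \cite{BC} are
\begin{align*}
\mathcal E^1&=\frac{b^0{}_t}{24\pi\ell}
\left[c_+(A^{+0}_\vphi+A^{+2}_\vphi)+c_-(A^{-0}_\vphi-A^{-2}_\vphi)\right]
\to\frac{c_+U_++c_-U_-}{12\pi\ell},\\
\mathcal M^1&=-\frac{b^2{}_\vphi}{24\pi\ell}
\left[c_+(A^{+0}_\vphi+A^{+2}_\vphi)-c_-(A^{-0}_\vphi-A^{-2}_\vphi)\right]
\to\frac{c_-U_--c_+U_+}{12\pi},
\end{align*}
where we used $b^0{}_t\simeq r/\ell$. Hence the Virasoro charges, the energy
$E$ and the angular momentum $M$ are
\begin{equation}\label{charges}
L_n^\pm=\frac{c_\pm}{12\pi}\oint e^{in\vphi}U_\pm\,d\vphi,\qquad
\ell E=L_0^++L_0^-,\qquad M=L_0^--L_0^+ .
\end{equation}
To prescribe all the charges is thus to prescribe the pair $(U_+,U_-)$. The
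black hole with metric parameters $m$ and $J$ has $U_\pm=2G(m\mp J/\ell)$,
which reproduces (5.4) of \cite{BC}, and AdS$_3$ has $U_\pm=-1/4$.

We also allow $\cS$ to have boundary circles. Along such a circle we use the
\emph{adapted frame} $(n,e_1,e_2)$, positively oriented, with $e_1$ pointing
out of $\cS$ and $e_2$ tangent to the circle. The expansions of the null
normals $n-e_1$ and $n+e_1$, computed with $\omega$, are
\begin{equation}\label{exp}
\theta_{\rm in}=\omega(e_2)\cdot(n-e_1),\qquad
\theta_{\rm out}=-\omega(e_2)\cdot(n+e_1).
\end{equation}
Where matter is absent, they equal the Riemannian expansions. The circle is
\emph{trapped} if $\theta_{\rm in}\le0$ everywhere on it, or
$\theta_{\rm out}\ge0$ everywhere on it. Data are \emph{regular} if they obey
\eqref{ec}, $\cS$ consists of a compact set and a finite, non-zero number of
AdS ends, and every boundary circle is trapped.

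The range of the charges will be described by the Hill operator
$-\pd_\vphi^2+U$. For $0\le\nu\le1$, let
\begin{equation}\label{lam}
\lambda(U,\nu)=\inf\Big\{\oint\big(|\psi'|^2+U|\psi|^2\big)d\vphi\ :\
\psi(\vphi+2\pi)=e^{i\pi\nu}\psi(\vphi),\ \oint|\psi|^2d\vphi=1\Big\}.
\end{equation}
For $\nu=0$ and $\nu=1$, this is the lowest periodic and the lowest
antiperiodic eigenvalue. Let $\varrho(U)\ge0$ be the average number of zeros
per period of a real solution of $\psi''=U\psi$. We shall use the following
facts from Floquet theory \cite{Hill}. The function $\lambda(U,\nu)$ is
continuous and strictly increasing in $\nu$. The function
$\kappa\mapsto\varrho(U-\kappa)$ is continuous and non-decreasing, and it
equals $\nu$ at $\kappa=\lambda(U,\nu)$. In particular,
\begin{equation}\label{floq}
\varrho(U)\le\nu\quad\Longleftrightarrow\quad\lambda(U,\nu)\ge0
\qquad(0\le\nu<1).
\end{equation}

\section{Holonomy around the boundary}

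In this section, $A$ is any connection with causal curvature on a compact
connected spacelike surface with non-empty boundary.

Parallel transport, $dW=-AW$, acts on null directions. If these are
parametrized by $k(\vth)=(1,-\sin\vth,\cos\vth)$, the transport equation is
\begin{equation}\label{transp}
d\vth=A\cdot k(\vth).
\end{equation}
Given a frame along a closed curve, \eqref{transp} defines an increasing map
$h$ of the real line that commutes with the shift by $2\pi$. Its rotation
number, $\rot h=\lim h^j(0)/2\pi j$, has the following properties \cite{rot}:
\begin{itemize}
\item[(a)] it is continuous and invariant under conjugation,
$\rot h^{-1}=-\rot h$, and $h\ge h'$ implies $\rot h\ge\rot h'$;
\item[(b)] $\rot h>0$ if and only if $h(\vth)>\vth$ for all $\vth$;
\item[(c)] $|\rot(hh')-\rot h-\rot h'|\le1$.
\end{itemize}
The rotation number depends only on the homotopy class of the frame. For a
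boundary circle $\gamma$, oriented by $e_2$, we put $\varrho(\gamma)=-\rot h$,
with $h$ computed in the adapted frame.

Consider first a disc, with a frame defined on all of it. Following \cite{MS},
we sweep it by growing loops $\gamma_s(\sigma)$, $0\le s\le1$, based at one
boundary point. The transport matrix $W_s$ around $\gamma_s$ satisfies
\begin{equation}\label{stokes}
W_s^{-1}\pd_sW_s=-Y(s),\qquad
Y(s)=\int W^{-1}F(\pd_s\gamma,\pd_\sigma\gamma)\,W\,d\sigma ,
\end{equation}
where $W$ is the transport from the base point to $\gamma_s(\sigma)$. The
integrand is causal, so $Y$ is causal, and the reverse triangle inequality
gives $\int|Y|ds\ge\int|F|$. Since $\pd_sh_s=h_s'\,Y\cdot k\ge0$, the map $h_s$
grows with $s$ from $h_0=\id$.

Suppose that $\rot h_1<1$, and put $\rho(s)=\rot h_s$. If $Y$ is timelike at
some $s$, then $\rho>0$ for all larger $s$, by (b). Hence $|Y|=0$ in the
interior of the initial interval on which $\rho=0$. Beyond that interval, $W_s$
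is elliptic, $W_s=\cos\pi\rho-2u\sin\pi\rho$, with $u$ a future unit timelike
vector. Differentiating the trace and using
$\operatorname{tr}(uY)=-u\cdot Y/2$, we find $2\pi\rho'=u\cdot Y\ge|Y|$. Thus,
in every case,
\begin{equation}\label{disc}
h_1\ge\id,\qquad \rot h_1\ge\min\Big\{1,\frac1{2\pi}\int|F|\Big\}.
\end{equation}
Moreover, $h_1=\id$ only if $Y=0$, and hence $F=0$. The adapted frame turns
once relative to the frame on the disc, so that $\varrho(\gamma)=1-\rot h_1$.

For other surfaces, we use the Milnor-Wood argument \cite{MW}, in the one-sided
form familiar from contact geometry \cite{Giroux}. Let the surface have genus
$g$ and boundary circles $\gamma_0,\dots,\gamma_j$, with $g+j\ge1$, so that its
Euler number is $\chi=1-2g-j\le0$. Choose a global frame and cut the surface
into a polygon. The first relation in \eqref{disc} gives $h_0K\ge\id$, where
$h_i$ now denotes a conjugate of the holonomy around $\gamma_i$, and $K$ is a
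product of $h_1,\dots,h_j$ and $g$ commutators. By (a) and (c), a commutator
has rotation number at most 1. Therefore,
\[
-\rot h_0\le\rot K\le\sum_{i=1}^j\rot h_i+g+(g+j-1),
\]
that is, $\sum_{i=0}^j\rot h_i\ge\chi$. By the Poincar\'e-Hopf theorem, the
winding numbers of the adapted frames add up to $\chi$. Hence
\begin{equation}\label{mw}
\sum_{i=0}^j\varrho(\gamma_i)\le0\qquad
\text{for every surface other than the disc}.
\end{equation}

\section{Lower bounds on the charges}

For regular data, both $F^+$ and $F^-$ are causal. We cut off each end at a
large circle $\gamma_r$ and apply the preceding results to $A^\pm$.

On $\gamma_r$, the frame used in \eqref{asym} is close to the adapted one, and
$D_\pm$ is constant. The holonomy of $A^\pm$ is therefore conjugate to that of
$\cA^\pm$, which converges to the holonomy of
\begin{equation}\label{ds}
(U_\pm N_\pm-N_\mp)\,d\vphi .
\end{equation}
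For this connection, one component of a parallel spinor obeys
$\psi''=U_\pm\psi$. Its zeros are the points where $k\propto N_\pm$, and there
$\vth'=-N_\mp\cdot k<0$. Consequently,
\begin{equation}\label{lim}
\lim_{r\to\infty}\varrho(\gamma_r)=\varrho(U_\pm)\ge0 .
\end{equation}
On a trapped circle, $b(e_2)$ is orthogonal to both null normals. By
\eqref{exp}, the right-hand side of \eqref{transp} is non-positive at one of
the fixed angles $\vth=\pm\pi/2$. A solution starting at this angle cannot
exceed it, so (b) gives $\varrho(\gamma)\ge0$.

If $\cS$ is not a plane, all the terms in \eqref{mw} are non-negative in the
limit $r\to\infty$, and so they vanish. By \eqref{floq},
$\lambda(U_\pm,0)\ge0$.

If $\cS$ is a plane, \eqref{disc}, \eqref{lim} and \eqref{chiral} give
$\varrho(U_\pm)\le\max\{0,1-12\mu_\pm/c_\pm\}$. For $\mu_\pm>0$, we can use
\eqref{floq} directly. For $\mu_\pm=0$, let $h[U]$ be the holonomy of
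\eqref{ds} followed by the shift by $2\pi$, so that $\rot h[U]=1-\varrho(U)$.
The first relation in \eqref{disc} gives $h[U_\pm]\ge\id$. Adding a constant
$\delta>0$ to $U_\pm$ increases the right-hand side of \eqref{transp}, strictly
except at isolated points of each solution. Hence $h[U_\pm+\delta]>\id$, so
that $\varrho(U_\pm+\delta)<1$ and $\lambda(U_\pm+\delta,1)>0$. Letting
$\delta\to0$, we arrive at the following result.

\medskip\noindent
\textbf{(A)} \emph{At every end of regular data,}
\begin{equation}\label{main}
\lambda(U_\pm,\nu_\pm)\ge0,\qquad
\nu_\pm\equiv\begin{cases}
\max\{0,\,1-12\mu_\pm/c_\pm\}&\text{if $\cS$ is a plane},\\
0&\text{otherwise}.\end{cases}
\end{equation}

To see what this means for the charges, we drop the label $\pm$ and insert into
\eqref{lam} a function with modulus $\sqrt\xi$, where $\xi>0$ is periodic, and
with the derivative of the phase proportional to $1/\xi$. This yields
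\begin{equation}\label{qei}
\frac c{12\pi}\oint\xi\,U\,d\vphi\ \ge\
-\frac c{12\pi}\oint\big[(\sqrt\xi\,)'\big]^2d\vphi
-\frac{\pi c\,\nu^2}{12}\Big(\oint\frac{d\vphi}\xi\Big)^{-1}.
\end{equation}
In the limit where $\xi$ acquires a zero, the last term disappears, and
\eqref{qei} has the form of the Fewster-Hollands quantum energy inequality
\cite{FH}, with the central charge of the given sector. The choice $\xi=1$
gives $L_0\ge-c\nu^2/24$, or
\begin{equation}\label{energy}
\ell E\mp M\ge-\frac{c_\pm}{12}\,\nu_\pm^2 .
\end{equation}
More generally, take $\xi=1+\kappa\cos(n\vphi+\vphi_0)$, with $0\le\kappa<1$
and $n\ge1$, and put $\kappa'=\sqrt{1-\kappa^2}$. The two integrals on the
right of \eqref{qei} equal $\pi n^2(1-\kappa')/2$ and $2\pi/\kappa'$. For a
suitable $\vphi_0$, we obtain
$L_0+cn^2/24\ge\kappa|L_n|+\kappa'c(n^2-\nu^2)/24$. Optimizing over $\kappa$,
we find that $L_0$ controls every mode:
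\begin{equation}\label{modes}
L_0+\frac c{24}\,n^2\ \ge\
\sqrt{|L_n|^2+\Big(\frac c{24}\Big)^2(n^2-\nu^2)^2}\ .
\end{equation}

Suppose that $L_0^\pm=-c_\pm/24$ in one of the sectors. Then $\cS$ is a plane,
$e^{i\vphi/2}$ is a minimizer in \eqref{lam}, and so $U_\pm=-1/4$ and
$h[U_\pm]=\id$. Transport the holonomies around the circles $\gamma_r$, taken
in a global frame, radially to a fixed base point. By \eqref{disc}, they are
bounded below by $\id$ and increase with $r$. As $\cA^\pm_r$ is integrable,
they converge to a conjugate of $h[U_\pm]$. Hence they are all trivial, and
$P^\pm=0$. In particular, the minimal energy $-(c_++c_-)/24\ell$ is attained
only in vacuum.

\section{Vacuum interiors}

To prove the converse of (A), we use data of the form \eqref{resc} with
\begin{equation}\label{ans}
\cA^\pm=(u_\pm N_\pm-w_\pm N_\mp+y_\pm t_1)\,d\vphi ,
\end{equation}
where the coefficients depend on $\vphi$ and $x\equiv r^2/\ell^2$. The
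curvatures and the metric of $\cS$ are
\begin{align}
F^\pm&=\big(x^{-1/2}\pd_xu_\pm\,N_\pm-x^{1/2}\pd_xw_\pm\,N_\mp
+\pd_xy_\pm\,t_1\big)\,dx\wedge d\vphi,\label{curv}\\
dl^2&=\ell^2\Big[\Big(\frac{dr}r+\frac{y_+-y_-}2\,d\vphi\Big)^2
+\frac{H_+H_-}x\,d\vphi^2\Big],\qquad H_\pm\equiv xw_\mp+u_\pm .\label{met}
\end{align}
If $H_\pm>0$, the surface is spacelike and oriented by $dx\wedge d\vphi$, and
the energy condition says that $\pd_x\cA^\pm_\vphi$ is causal. For
$u_\pm=U_\pm(\vphi)$, $w_\pm=1$ and $y_\pm=0$, we have a slice of the Ba\~nados
vacuum solution \cite{Ban}, with the charges \eqref{charges}.

For a circle diffeomorphism $f$, with $f(\vphi+2\pi)=f(\vphi)+2\pi$, and a real
constant $\kappa$, define
\begin{equation}\label{V}
V[\kappa,f]=\kappa f'^2-\tfrac12\{f,\vphi\},\qquad
\{f,\vphi\}=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .
\end{equation}
The functions $f'^{-1/2}e^{\pm\sqrt\kappa f}$ solve $\psi''=V[\kappa,f]\psi$.

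Let the coefficients in \eqref{ans} be independent of $x$, with $w_\pm>0$. We
need two cases:
\begin{itemize}
\item[(i)] both holonomies are $\vth\mapsto\vth-2\pi$, as they are in AdS$_3$;
\item[(ii)] $w_\pm=1$, $y_\pm=0$ and $u_\pm=V[\epsilon,f_\pm]$, with the same
constant $\epsilon>0$ in both sectors.
\end{itemize}
We now show that in each case the data can be continued inwards as smooth
vacuum data.

Write $A^\pm=g_\pm^{-1}dg_\pm$, with $g_\pm=W_\pm^{-1}D_\pm$ and
$dW_\pm=-\cA^\pm W_\pm$, and put $X=g_+g_-^{-1}$. Since
$X^{-1}dX=(2/\ell)g_-bg_-^{-1}$, the map $X$ is an isometric immersion into
$SL(2,\mathbb R)$ with the AdS metric $\ell^2\det dX$. Conversely, a spacelike
immersion $X$ and a local choice of $g_-$ define vacuum data, and different
choices of $g_-$ are related by local Lorentz transformations. So it suffices
to extend $X$ as a spacelike surface.

With $z=\ell/r$, the matrix $zX=W_+^{-1}\operatorname{diag}(1,z^2)W_-$ is
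smooth up to $z=0$. There it equals $v_+v_-^T$, where $v_+$ is the first column
of $W_+^{-1}$ and $v_-^T$ is the first row of $W_-$. The transport equation
gives $\det(v_\pm,v_\pm')=w_\pm>0$, so both vectors turn strictly
counterclockwise.

In case (i), each vector turns by $\pi$ over a period. We use the coordinates
\[
X=\frac1{\sin s}\left[
\begin{pmatrix}\cos\tau&-\sin\tau\\ \sin\tau&\cos\tau\end{pmatrix}
+\cos s\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}
\right],\qquad
\det dX=\frac{d\tau^2-ds^2-\cos^2\!s\,d\theta^2}{\sin^2s},
\]
and denote the polar angles of $v_\pm$ by $\beta_\pm$. In case (ii), we choose
$W_\pm$ so that $v_\pm\propto(e^{-\beta_\pm},e^{\beta_\pm})$, with
$\beta_\pm=\sqrt\epsilon f_\pm$, and use
\[
X=\frac1{\sinh s}
\begin{pmatrix}e^{-\theta}\cosh s&e^{-\tau}\\e^\tau&e^\theta\cosh s\end{pmatrix},
\qquad
\det dX=\frac{d\tau^2-ds^2-\cosh^2\!s\,d\theta^2}{\sinh^2s}.
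\]
With $\theta$ of period $4\pi\sqrt\epsilon$, this is the exterior of the static
BTZ black hole \cite{BTZ}, whose bifurcation circle lies at $s=\infty$.

In both cases, $\tau$, $\theta$ and $s/z>0$ are smooth up to $z=0$, where
$\tau=\beta_+-\beta_-$ and $\theta=\beta_++\beta_-$. Thus $\tau$ is periodic,
and $\theta$ increases monotonically through one period. Near infinity, the
surface is therefore a graph $\tau=\tau_1(s,\theta)$. Let $g_o$ be the optical
metric, $ds^2+\cos^2\!s\,d\theta^2$ or $ds^2+\cosh^2\!s\,d\theta^2$. By
\eqref{met}, $z^2dl^2$ tends to the positive definite metric
$\ell^2(dz^2+w_+w_-d\vphi^2)$. Hence $|d\tau_1|<1$ with respect to $g_o$, up to
and including $s=0$.

The $g_o$-distance between two points of the circle $s=0$ is the length of the
shorter arc joining them. Consequently, distances measured within a collar
$0\le s\le\delta$ exceed the true distances by a factor that tends to 1 as
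$\delta\to0$. On a thin collar, $\tau_1$ is thus a Lipschitz function for the
$g_o$-distance, with a constant smaller than 1. In case (ii), we also prescribe
$\tau=0$ for $s\ge s_0$, which preserves this constant if $s_0$ is large.
McShane's theorem \cite{McS} extends the function to the whole $(s,\theta)$
surface with the same constant. We then mollify it away from a thinner collar,
and away from $s\ge2s_0$ in case (ii). This raises the constant by an
arbitrarily small amount, so the graph of the resulting function is smooth and
spacelike.

Thus, for $r_0$ large enough, \emph{the data on $r\ge r_0$ extend to vacuum
data on a plane in case (i), and on a half-cylinder in case (ii)}. Near its
boundary, the half-cylinder is a time-symmetric hyperbolic surface, bounded by
a geodesic of length $4\pi\ell\sqrt\epsilon$.

Case (i) includes $u_\pm=V[-1/4,f_\pm]$, $w_\pm=1$, $y_\pm=0$, for which
$L_0^\pm=(c_\pm/48\pi)\oint[(f_\pm''/f_\pm')^2-f_\pm'^2]d\vphi$. For
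$f=\vphi+(\sin j\vphi)/2j$, the integral tends to $+\infty$ with $j$. If either
central charge is negative, the energy is therefore unbounded below even in
vacuum.

\section{Data with prescribed charges}

We now surround a vacuum interior by shells of matter.

\medskip\noindent
\emph{Matter with spin.} Let $U_\pm$ and $0\le\mu_\pm<c_\pm/12$ satisfy
\eqref{main} for the plane. The sectors can be treated separately, so we drop
their labels and write $N=N_\pm$, $\bar N=N_\mp$ and
$\lambda=\lambda(U,\nu)\ge0$. Let $W(\vphi)$, with $W(0)=1$, be the transport
matrix of $\cA_0=(U-\lambda)N-\bar N$.

The map $h=h[U-\lambda]$ has rotation number $1-\nu<1$. If $\nu<1$, it is
conjugate to the shift by $2\pi(1-\nu)$. If $\nu=1$, it has a fixed point, and
it is the limit of the maps $h[U-\lambda+\delta]>\id$; so it is either the
identity or a parabolic map with $h\ge\id$. In each case, $h$ is the time-one
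flow of $\dot\vth=Y\cdot k$ for a causal vector $Y$ with $|Y|=2\pi(1-\nu)$, and
$W(2\pi)=-e^{-Y}$.

The vector $Z(\vphi)=WYW^{-1}/2\pi$ is causal, and it is periodic because
$W(2\pi)$ commutes with $Y$. The connection $\cA_0-Z$ has the transport matrix
$We^{\vphi Y/2\pi}$, so its holonomy is that of case (i). Choose smooth
non-increasing functions $\sigma_1(x)$ and $\sigma_2(x)$ which fall from 1 to 0
on two disjoint intervals, and set
\begin{equation}\label{spinshell}
\cA_\vphi=UN-\bar N-\sigma_1(x)\,\lambda N-\sigma_2(x)\,Z(\vphi).
\end{equation}
The $N$ and $\bar N$ components of a causal vector are non-negative, so
$w\ge1$. Since $u$ is bounded, $H_\pm>0$ for $r\ge r_0$, with $r_0$ independent
of the position of the shells. We place both shells beyond $r_0$ and beyond the
radius at which the vacuum interior of section 6 is attached.

The derivative $\pd_x\cA_\vphi$ is causal, so the data are regular, and their
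charges are given by $U$. The first shell is null, while the second contributes
$|Y|$ to $\int|F|$. Hence $\int|P|=c(1-\nu)/12=\mu$, as required.

\medskip\noindent
\emph{Spinless dust.} The condition $c_+F^+=c_-F^-$ couples the two sectors. We
first choose reference potentials $V_\pm$ that lie strictly below $U_\pm$ at
every point.

Suppose that $\lambda(U,1)>0$. Choose $\kappa>0$ such that
$\nu'=\varrho(U-\kappa)$ lies in $(0,1)$. The Floquet solution for $U-\kappa$
has no zeros, and by the constancy of the Wronskian it can be written as
$f'^{-1/2}e^{i\nu'f/2}$, with $f$ a circle diffeomorphism. Then
$U-\kappa=V[-\nu'^2/4,f]$, so that $V=V[-1/4,f]<U$. This is case (i).

Suppose instead that $\lambda(U,0)>0$. The periodic ground state is positive
and can be written as $f'^{-1/2}$. Then $U-\lambda(U,0)=V[0,f]$, so that
$V=V[\epsilon,f]<U$ for all small $\epsilon>0$. Taking the same $\epsilon$ in
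both sectors and at all the ends, we are in case (ii).

In either case, we attach to $V_\pm$ the vacuum interior of section 6, at a
radius $r_0$ with $r_0^2/\ell^2>1+\max|V_\pm|$. Let $\beta(x)\ge0$ be a smooth
function of unit integral, supported in $x_1\le x\le2x_1$. For positive
functions $\sigma_\pm(\vphi)$, put $y_\pm=0$ and
\begin{equation}\label{dust}
u_\pm=U_\pm-\sigma_\pm\int_x^\infty\beta(x')\,dx',\qquad
w_\pm=1+\frac{c_\mp}{c_\pm}\,\sigma_\mp\int_x^\infty\frac{\beta(x')}{x'}\,dx'.
\end{equation}
By \eqref{curv},
\begin{equation}
c_+F^+=c_-F^-
=x^{-1/2}\beta\,(c_+\sigma_+N_++c_-\sigma_-N_-)\,dx\wedge d\vphi .
\end{equation}
The source is spinless, and it is $\beta$ times a smooth future timelike
vector, so it describes dust. Outside the shell, the charges are given by
$U_\pm$. Inside it, we have vacuum data with
\begin{equation}\label{inner}
u_\pm=U_\pm-\sigma_\pm,\qquad
w_\pm=1+\eta\,\frac{c_\mp}{c_\pm}\,\sigma_\mp,\qquad
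\eta\equiv\int\frac\beta x\,dx\le\frac1{x_1}.
\end{equation}
For $\eta=0$ and $\sigma_\pm=U_\pm-V_\pm$, these are the reference data.

It remains to correct for $\eta\ne0$. At the reference data, a variation of
$\sigma_\pm$ changes the transport matrix according to
\[
W_\pm(2\pi)^{-1}\delta W_\pm(2\pi)
=\oint\delta\sigma_\pm\,W_\pm^{-1}N_\pm W_\pm\,d\vphi .
\]
The three entries of $W_\pm^{-1}N_\pm W_\pm$ are, up to signs, $\psi_1^2$,
$\psi_1\psi_2$ and $\psi_2^2$, where $\psi_1$ and $\psi_2$ are independent
solutions of Hill's equation. These functions are linearly independent. We can
therefore choose a six-parameter family of pairs $\sigma_\pm$ on which the map
to the two matrices $W_\pm(2\pi)$ has an invertible derivative. By the implicit
function theorem, for small $\eta$ there are positive functions $\sigma_\pm$,
tending to $U_\pm-V_\pm$ in $C^\infty$ as $\eta\to0$, for which \eqref{inner}
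has the same matrices $W_\pm(2\pi)$ as the reference data.

On the fixed annulus $r_0\le r\le2r_0$, each connection \eqref{inner} is then
related to the reference one by a single-valued gauge transformation, which
tends to the identity in $C^\infty$ as $\eta\to0$. Cutting off these two
transformations, we obtain flat connections that equal the reference ones near
$r_0$ and equal \eqref{inner} near $2r_0$. For large $x_1$, they are close to
the reference connections, so $b$ remains spacelike. For $r\ge2r_0$, it is
spacelike because $H_\pm\ge x+U_\pm-\sigma_\pm>0$.

In case (i), this gives data on a plane. In case (ii), it gives one
half-cylinder for each end. If $\cS$ is a cylinder, we use one half-cylinder,
or glue two of them together. Otherwise, we attach them to a compact
time-symmetric hyperbolic surface with geodesic boundary, whose boundary
lengths can be chosen at will. Any remaining boundary geodesics are trapped.
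Combining these constructions with (A), we obtain our main result.

\medskip\noindent
\textbf{(B)} \emph{A pair of smooth functions $(U_+,U_-)$ gives the charges of
regular data on a plane if and only if}
\begin{equation}\label{range}
\lambda(U_+,1)\ge0,\qquad\lambda(U_-,1)\ge0 .
\end{equation}
\emph{More precisely, given $0\le\mu_\pm<c_\pm/12$, it occurs with these values
of $\mu_\pm$ if and only if $\lambda(U_\pm,1-12\mu_\pm/c_\pm)\ge0$. If the
inequalities \eqref{range} are strict, the pair is realized by spinless dust of
compact support.}

\emph{For every other topology of regular data, $\lambda(U_\pm,0)\ge0$ at each
end. Any assignment of pairs to the ends for which these inequalities are
strict is realized, on that topology, by spinless dust of compact support.}

\medskip
For $0<\nu\le1$, the test function $\psi$ used in \eqref{qei} solves Hill's
equation with the real potential $U=\psi''/\psi=V[-\nu^2/4,f]$, where
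$f'\propto1/\xi$. This potential has $\lambda(U,\nu)=0$, so it occurs by (B).
Hence the inequalities \eqref{qei}--\eqref{modes} are all saturated by smooth
data.

\section{Additional ends}

Let us now drop the asymptotic conditions at all the ends but one. We assume
that $\cS$ is complete, that its boundary is compact and trapped (or empty),
and that it has one AdS end and at least one more end, of arbitrary geometry
and topology. Matter is spinless and obeys \eqref{ec}, so that
$F^\pm=12\pi\ell\,\Theta/c_\pm$. In GR, such data have non-negative energy. With
torsion, the two sectors behave differently.

\medskip\noindent
\emph{The smaller central charge.} We use a barrier function of the kind
employed for arbitrary ends in higher dimensions \cite{CLZ}. For a function
$\zeta\ge0$, the connection $A=(1+\zeta)A^\pm-\zeta A^\mp=A^\pm\pm2\zeta b/\ell$
has the curvature
\begin{equation}\label{def}
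F=12\pi\ell\Big(\frac{1+\zeta}{c_\pm}-\frac\zeta{c_\mp}\Big)\Theta
+\frac4{\ell^2}\,\zeta(1+\zeta)B\pm\frac2\ell\,d\zeta\wedge b .
\end{equation}
If $c_\pm\le c_\mp$, the first term is causal for all $\zeta\ge0$. The form
$d\zeta\wedge b$ is $\hat\epsilon$ times a vector tangent to $\cS$, of length
$|d\zeta|$. So $F$ is causal provided that
\begin{equation}\label{ric}
\ell\,|d\zeta|\le2\zeta(1+\zeta).
\end{equation}

Remove the part of the AdS end beyond a circle $\gamma_r$. The remaining
surface is complete and non-compact. It therefore carries a smooth proper
function $\phi\ge0$ that vanishes near its boundary and satisfies
$|d\phi|\le1$. For a regular value $D>0$, the component of $\{\phi\le D\}$
containing $\gamma_r$ is compact. It has at least one boundary circle on which
$\phi=D$, so it is not a disc. On this component, the function
\[
\zeta=\big[e^{2(D+\delta-\phi)/\ell}-1\big]^{-1},\qquad\delta>0,
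\]
satisfies \eqref{ric}.

On the circles $\phi=D$, the extra term in \eqref{transp} is
$\mp(2\zeta/\ell)\cos\vth$ per unit length. For small $\delta$ it dominates,
and $d\vth<0$ at $\vth=0$ for the upper sign, or at $\vth=\pi$ for the lower
one. Hence these circles have $\varrho\ge0$. On trapped circles, the extra term
vanishes at $\vth=\pm\pi/2$, so they still have $\varrho\ge0$. Then \eqref{mw}
gives $\varrho(\gamma_r)\le0$ for the connection $A$. As $D\to\infty$, $\zeta$
tends to zero on $\gamma_r$, so the same inequality holds for $A^\pm$. Letting
$r\to\infty$, we obtain $\lambda(U_\pm,0)\ge0$.

\medskip\noindent
\emph{The larger central charge.} Suppose that $\kappa\equiv c_+/c_->1$; the
opposite case follows by exchanging the labels. Let $U_+$ be any smooth
periodic function, and let $U_-\ge0$. Choose $j>\kappa/(\kappa-1)$ and
$x_1>\max|U_+|$. Let $\sigma(x)\ge0$ be smooth and non-increasing, equal to 1
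for $x\le x_1$ and to 0 for $x\ge2x_1$, and put $\eta(x)=Cx^{-j}\sigma(x)$, with
$C>0$. On the whole cylinder $0<x<\infty$, take \eqref{ans} with $y_\pm=0$ and
\begin{equation}\label{counter}
u_+=U_+-\frac1\kappa\Big(x\eta+\int_x^\infty\eta\,dx'\Big),\qquad w_+=1,\qquad
u_-=U_-,\qquad w_-=1+\eta .
\end{equation}
By \eqref{curv}, $c_+F^+=c_-F^-=-c_-x^{1/2}\eta'N_+\,dx\wedge d\vphi$. This is
spinless null dust, and it obeys \eqref{ec} because $\eta'\le0$.

We have $H_-=x+U_->0$. Since $\int_x^\infty\eta\,dx'\le x\eta/(j-1)$,
\[
H_+\ge x+U_++\Big(1-\frac j{\kappa(j-1)}\Big)x\eta ,
\]
and the coefficient in brackets is positive by the choice of $j$. Hence $H_+>0$
for $x\ge x_1$, and also for $x\le x_1$ if $C$ is large. The surface is thus
spacelike, and it is complete because $dl^2\ge\ell^2dr^2/r^2$. For $x\ge2x_1$,
it is a vacuum AdS end with the charges $U_\pm$. In the adapted frame,
\[
F^+=\frac{2x\,\pd_xu_+}{\ell^2H_+}\,(n+e_2)\,\hat\epsilon ,
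\]
so the energy density stays bounded as $x\to0$. We have proved the following.

\medskip\noindent
\textbf{(C)} \emph{For complete data with an additional arbitrary end, and with
spinless matter obeying the dominant energy condition,
$\lambda(U_\pm,0)\ge0$ holds in each sector with $c_\pm\le c_\mp$. If
$c_\pm>c_\mp$, every smooth function $U_\pm$ occurs, with $U_\mp=0$ and with
bounded energy density. The energy of such data is therefore bounded below if
and only if $\alpha_3=0$.}

\section{Concluding remarks}

\begin{itemize}
\item On a plane, the range of the Virasoro charges is exactly the product of
the two convex sets \eqref{range}. There is no relation between the sectors,
and the interior of the range is filled by spinless dust. For $\alpha_3=0$,
this provides a converse to the positivity theorems of GR.

\item The central charges are the optimal constants in the energy bounds
\eqref{qei}--\eqref{modes}. The energy of regular data is bounded below if and
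only if both central charges are positive.

\item A trapped boundary or a non-trivial topology forces $L_0^\pm\ge0$, that
is, $\ell E\ge|M|$. This is the domain on which the Cardy expression
$2\pi\sqrt{c_+L_0^+/6}+2\pi\sqrt{c_-L_0^-/6}$ for the black hole entropy
\cite{Cardy} is real.

\item When the central charges differ, completeness of space and the dominant
energy condition no longer guarantee positive energy. They protect only the
sector with the smaller central charge.

\item Our results concern solutions of the constraints, and we have not studied
their time evolution. For spinless matter, and for topologies other than the
plane, we have not determined which boundary points of the range are attained.
\end{itemize}

\end{document}
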